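# A short proof of Aluffi's integral formula for Segre classes of monomial schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aluffi proved that the Segre class of a monomial scheme, taken with respect to divisors with regular crossings, is an integral over its Newton region. We give a short proof of the full statement, as an equality in the integral Chow group of the subscheme. The integral is the leading term of the Hilbert series of the associated graded ring of a monomial ideal. Such leading terms obey the same two recursions as Segre classes of cones, and Noetherian induction finishes the proof.

## 1. Introduction

### The theorem

Let $V$ be a scheme of finite type and pure dimension $d$ over a field $k$. Let $X_1,\dots,X_n$ be effective Cartier divisors on $V$, and put $X_K=\bigcap_{i\in K}X_i$ for $K\subseteq\{1,\dots,n\}$. We assume that the divisors have *regular crossings*: for every $K$, the local equations of the $X_i$ with $i\in K$ form a regular sequence at each point of $X_K$. In particular, $X_K$ is empty or of pure dimension $d-|K|$. Nothing is assumed to be smooth or reduced.

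Fix $v_1,\dots,v_r\in\mathbb N^n$, where $r\ge1$ and $\mathbb N=\{0,1,2,\dots\}$. Put
$$D_j=\sum_i v_{ji}X_i,\qquad S=D_1\cap\dots\cap D_r,$$
$$P=\operatorname{conv}(v_1,\dots,v_r)+\mathbb R^n_{\ge0},\qquad N=\mathbb R^n_{\ge0}\setminus P.$$
Thus $S$ is an r.c. monomial scheme and $N$ is its Newton region.

As in [2, §1.2], power series are evaluated term by term. Let $\Lambda\subseteq\mathbb Z[[\xi_1,\dots,\xi_n]]$ be the ideal generated by the products $\xi_K=\prod_{i\in K}\xi_i$ for which $X_K\subseteq S$. For $F\in\Lambda$, define $F(X)\in A_*S$ by replacing each monomial $\xi^b$ with the intersection product $X_1^{b_1}\cdots X_n^{b_n}\cdot[V]$. This product is a class on $\bigcap_{b_i>0}X_i\subseteq S$, and it vanishes when $\sum b_i>d$. The basic properties of intersection with divisors [6, Lemma 1.7.2 and §§2.3–2.5] give
$$\xi_K(X)=[X_K]\quad(X_K\subseteq S),\qquad (\xi_iF)(X)=c_1(\mathcal O(X_i))\cap F(X).\tag{1}$$

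Call a function on $\mathbb R^n_{>0}$ *admissible* if it is a polynomial in $\Lambda$ divided by a product of factors $1+v_j\cdot\xi$. We identify such a function with its Taylor series at the origin, which lies in $\Lambda$.

**Theorem** (Aluffi [2, Theorem 1.1]). *The function*
$$\Phi(\xi)=\int_N\frac{n!\,\xi_1\cdots\xi_n\;da_1\cdots da_n}{(1+a_1\xi_1+\dots+a_n\xi_n)^{n+1}}$$
*is admissible, and $s(S,V)=\Phi(X)$ in $A_*S$.*

If some $v_j=0$, then $S$ and $N$ are empty. We assume from now on that all $v_j\neq0$.

### Previous work

Aluffi conjectured the formula for normal crossings divisors in [1], where he proved it for $n=2$ and for several families of examples. He proved the general case in [2]. To my knowledge, that is the only proof of the full statement in the literature. It has three stages:

1. Principalize $S$ by blow-ups along centers of codimension two, using a theorem of Goward [7] as extended by Harris [8].
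2. Treat the principal case, using the residual intersection formula and the value of the integral on a simplex [1].
3. Show that the integral is preserved by each blow-up. This requires compatible triangulations in dimensions $n$ and $n+1$, and an analysis of four types of simplices.

There is related later work. Aluffi [3] gave a formula in terms of Newton–Okounkov bodies for arbitrary subschemes of complex projective space. It computes the degrees of the Segre class, rather than the class in $A_*S$. Molcho and Ranganathan [12] apply the theorem, and interpret its universality by flat pull-back from toric stacks. Li [10] identifies the closely related adjoint polynomial of a polyhedral cone with the multidegree of a toric ideal, using Sturmfels's theorems on initial ideals and regular triangulations.

### What is new

The contribution of this note is the proof. It replaces the three stages above by one induction on subcones of the normal cone of $S$. It uses no principalization, birational invariance, residual intersections or triangulations. Nor does it use toric geometry, equivariant localization or Gröbner bases. Its inputs are the definition of the Segre class, intersection with Cartier divisors, and textbook commutative algebra. The same induction shows that $\Phi$ is rational, has integer coefficients and is supported on $S$; in [2] these facts are proved separately.

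Two classical ideas guide the argument. The first is that the leading term of a multigraded Hilbert series is an additive multiplicity. This underlies the equivariant multiplicities of Joseph and Rossmann (see [5]) and the theory of multidegrees [11, Ch. 8]. The second is to obtain volumes by counting monomials, as in Khovanskii's proof of Kouchnirenko's theorem [9]. Riemann sums for Aluffi's integral also appear in [4], in an application of the theorem. No result from these sources is used below.

## 2. The integral counts monomials

Let $R=k[x_1,\dots,x_n]$ and $I=(x^{v_1},\dots,x^{v_r})$. Consider the Rees algebra
$$B=\bigoplus_{m\ge0}I^mt^m=R[y_1,\dots,y_r]\subseteq R[t],\qquad y_j=x^{v_j}t.$$
It is a Noetherian domain of dimension $n+1$, with a basis of monomials $x^bt^m$. A *monomial ideal* $J=\bigoplus_m J_mt^m$ of $B$ is an ideal spanned by monomials.

For $\xi\in\mathbb R^n_{>0}$, give each monomial the weight $w(x^bt^m)=b\cdot\xi+m$. For a monomial ideal $J$ and $\varepsilon>0$, define the convergent series
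$$H_J(\varepsilon)=\sum_{\text{monomials }\mu\in B\setminus J}e^{-\varepsilon w(\mu)}.$$

**Lemma 1.** $\displaystyle \Phi(\xi)=\xi_1\cdots\xi_n\lim_{\varepsilon\to0^+}\varepsilon^nH_{IB}(\varepsilon).$

*Proof.* For $a\in\mathbb R^n_{\ge0}$ put
$$\varphi(a)=\max\Big\{\sum_j\lambda_j\ :\ \lambda\in\mathbb R_{\ge0}^r,\ \ \sum_j\lambda_jv_j\le a\Big\},$$
where the inequality is coordinatewise. Let $\nu(a)$ be the same maximum taken over $\lambda\in\mathbb N^r$. Then $\varphi$ is homogeneous of degree one, and $\nu(a)=\nu(\lfloor a\rfloor)$. Rounding $\lambda$ down shows that $\varphi-r\le\nu\le\varphi$.

A monomial $x^bt^m$ lies in $B\setminus IB$ exactly when $x^b\in I^m\setminus I^{m+1}$, that is, when $m=\nu(b)$. Hence
$$\varepsilon^nH_{IB}(\varepsilon)=\varepsilon^n\sum_{b\in\mathbb N^n}e^{-\varepsilon b\cdot\xi-\varepsilon\nu(b)}=\int_{\mathbb R^n_{\ge0}}e^{-\varepsilon\lfloor a/\varepsilon\rfloor\cdot\xi-\varepsilon\nu(a/\varepsilon)}\,da.$$
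The last exponent differs from $-a\cdot\xi-\varphi(a)$ by at most $\varepsilon(r+\sum_i\xi_i)$. So the limit is $\int_{\mathbb R^n_{\ge0}}e^{-a\cdot\xi-\varphi(a)}\,da$.

For $u>0$ we have $a/u\in P$ if and only if $u\le\varphi(a)$. Substituting $a=ua'$ therefore gives
$$\begin{aligned}\int_{\mathbb R^n_{\ge0}}e^{-a\cdot\xi-\varphi(a)}\,da&=\int_{\mathbb R^n_{\ge0}}\int_{\varphi(a)}^\infty e^{-a\cdot\xi-u}\,du\,da\\&=\int_N\int_0^\infty u^ne^{-u(1+a'\cdot\xi)}\,du\,da'=\int_N\frac{n!\,da'}{(1+a'\cdot\xi)^{n+1}}.\qquad\square\end{aligned}$$

## 3. Subcones of the normal cone

For a monomial ideal $\mathfrak a\subseteq R$, let $\mathfrak a\mathcal O_V$ be the ideal sheaf obtained by substituting a local equation of $X_i$ for each $x_i$. It does not depend on the choice of equations. The ideal of $S$ is $I\mathcal O_V$. Each monomial ideal $J\supseteq IB$ of $B$ defines a closed subcone
$$C_J=\operatorname{Spec}\bigoplus_{m\ge0}I^m\mathcal O_V/J_m\mathcal O_V$$
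of the normal cone $C_{IB}=C_SV$.

**Lemma 2.** *Let $U=\operatorname{Spec}Q$ be an affine open subset of $V$ on which each $X_i$ has an equation $f_i$. Make $Q$ an $R$-algebra by $x_i\mapsto f_i$. Then $-\otimes_RQ$ is exact on $\mathbb Z^n$-graded $R$-modules. In particular, the coordinate ring of $C_J$ over $U$ is $(B/J)\otimes_RQ$.*

*Proof.* We show that $\operatorname{Tor}_1^R(M,Q)=0$ for every $\mathbb Z^n$-graded module $M$. By passing to direct limits we may assume that $M$ is finitely generated. By taking a graded prime filtration we may then assume that $M=R/(x_i:i\in K)$ for some $K$. Now $\operatorname{Tor}_1^R(M,Q)$ is the first Koszul homology of $(f_i)_{i\in K}$. It vanishes at points of $X_K$ by regular crossings, and at other points because one of these $f_i$ is a unit.

Exactness gives $\mathfrak a\otimes_RQ=\mathfrak aQ$ for every monomial ideal $\mathfrak a$, and the last assertion follows. $\square$

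Now let $C=\operatorname{Spec}\mathcal G$ be any closed subcone of $C_SV$. It is a dense open subset of its projective completion $\overline C=\operatorname{Proj}\mathcal G[z]$. Let $q:\overline C\to S$ be the projection and $h=c_1(\mathcal O(1))$. For an integer $\delta\ge\dim C$ put
$$\sigma_\delta(C)=q_*\Big(\frac1{1-h}\cap[\overline C]_\delta\Big)\in A_*S.$$
Here $[\,\cdot\,]_\delta$ is the $\delta$-dimensional part of the fundamental cycle, and $\dim\emptyset=-\infty$. The normal cone has pure dimension $d$ [6, B.6.6], so the definition of the Segre class [6, §§4.1–4.2] reads
$$s(S,V)=\sigma_d(C_{IB}).\tag{2}$$

**Lemma 3.** *Let $L$ be a line bundle on $S$, and let $y:L^{-1}\to\mathcal G_1$ be locally given by a nonzerodivisor of $\mathcal G$. Let $C'\subseteq C$ be the subcone $y=0$. If $\dim C'\le\delta-1$, then $\dim C\le\delta$ and*
$$\sigma_{\delta-1}(C')=(1+c_1(L))\cap\sigma_\delta(C).$$

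*Proof.* As a section of $\mathcal O(1)\otimes q^*L$, the map $y$ cuts out $\overline{C'}$ as an effective Cartier divisor on $\overline C$.

Let $Z$ be an irreducible component of $\overline C$. Minimal primes of a graded ring are homogeneous, so $Z$ contains the vertex of the fibre of $C$ over each point of $q(Z)$. These vertices lie in $C'$. Thus $Z\cap\overline{C'}$ is a nonempty divisor in $Z$ that maps onto $q(Z)$, and
$$\dim q(Z)\le\dim(Z\cap\overline{C'})=\dim Z-1.$$
It follows that $\dim C\le\delta$ and $q_*[\overline C]_\delta=0$.

Write $[\overline C]_\delta=\sum m_Z[Z]$. Then $[\overline{C'}]_{\delta-1}=\sum m_Z[Z\cap\overline{C'}]$ as cycles. For an effective Cartier divisor on a scheme of pure dimension $\delta$, this identity is [6, Lemma 1.7.2]. We reduce to that case by deleting the components of $\overline C$ of dimension less than $\delta$, which removes from $\overline{C'}$ only a set of dimension less than $\delta-1$.

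Hence $[\overline{C'}]_{\delta-1}=(h+\ell)\cap[\overline C]_\delta$, where $\ell=c_1(q^*L)$. Therefore
$$\sigma_{\delta-1}(C')=q_*\Big(\frac{h+\ell}{1-h}\cap[\overline C]_\delta\Big)=q_*\Big(\frac{1+\ell}{1-h}\cap[\overline C]_\delta\Big)-q_*[\overline C]_\delta .$$
The last term is zero, and the projection formula finishes the proof. $\square$

## 4. The induction

**Proposition.** *Let $J$ be a monomial ideal with $IB\subseteq J\subsetneq B$, and let $c\ge0$ be an integer with $\dim B/J\le n-c$. Then $\dim C_J\le d-c$, the limit*
$$F_{J,c}(\xi)=\xi_1\cdots\xi_n\lim_{\varepsilon\to0^+}\varepsilon^{n-c}H_J(\varepsilon)$$
*exists and is admissible, and $\sigma_{d-c}(C_J)=F_{J,c}(X)$ in $A_*S$.*

*Proof.* Since $B$ is Noetherian, we may assume the statement, for all $c$, for every proper monomial ideal strictly containing $J$.

**Case 1: $J$ is not prime.** Primality of a $\mathbb Z^{n+1}$-graded ideal can be tested on homogeneous elements. So there are monomials $\mu,\mu'\in B\setminus J$ with $\mu\mu'\in J$. The monomial ideals $J'=(J:\mu)$ and $J''=J+\mu B$ are proper and strictly contain $J$. The induction hypothesis applies to both, with the same $c$. The exact sequence
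$$0\to B/J'\xrightarrow{\ \mu\ }B/J\to B/J''\to0$$
gives $H_J=e^{-\varepsilon w(\mu)}H_{J'}+H_{J''}$. Hence
$$F_{J,c}=F_{J',c}+F_{J'',c},$$
and this function is admissible.

By Lemma 2, the coordinate rings of $C_{J'}$, $C_J$ and $C_{J''}$ form the corresponding exact sequence, locally on $V$. Comparing supports gives $\dim C_J\le d-c$. Additivity of length gives $[C_J]_{d-c}=[C_{J'}]_{d-c}+[C_{J''}]_{d-c}$. Taking closures in $\overline{C_J}$, we obtain
$$\sigma_{d-c}(C_J)=\sigma_{d-c}(C_{J'})+\sigma_{d-c}(C_{J''})=F_{J,c}(X).$$

**Case 2: $J$ is prime and some $y_j\notin J$.** The monomial ideal $J'=J+y_jB$ is proper and strictly contains $J$. Since $B/J$ is a domain, $\dim B/J'\le n-c-1$. So the induction hypothesis applies to $J'$ and $c+1$. The exact sequence
$$0\to B/J\xrightarrow{\ y_j\ }B/J\to B/J'\to0$$
gives $H_{J'}=(1-e^{-\varepsilon(1+v_j\cdot\xi)})H_J$. Hence
$$F_{J,c}=\frac{F_{J',c+1}}{1+v_j\cdot\xi},$$
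and this function is admissible.

Put $L=\mathcal O(D_j)|_S$. The inclusion $\mathcal O(-D_j)\subseteq I\mathcal O_V$ induces a map from $L^{-1}$ to the degree-one part of the algebra of $C_J$. Locally this map is given by $y_j\otimes1$. By Lemma 2, that element is a nonzerodivisor and cuts out $C_{J'}$. Lemma 3 now gives $\dim C_J\le d-c$ and, together with (1),
$$\sigma_{d-c}(C_J)=(1+c_1(L))^{-1}\cap\sigma_{d-c-1}(C_{J'})=F_{J,c}(X).$$

**Case 3: $J$ is prime and contains every $y_j$.** Then $B/J=R/J_0$, where $J_0$ is a monomial prime containing $I$. So $J_0=(x_i:i\in K)$ for some $K$ with $X_K\subseteq S$, and the dimension hypothesis says that $|K|\ge c$. Here $\overline{C_J}=C_J=X_K$ has dimension at most $d-c$, the bundle $\mathcal O(1)$ is trivial, and
$$H_J(\varepsilon)=\prod_{i\notin K}\frac1{1-e^{-\varepsilon\xi_i}}.$$
If $|K|>c$, then $F_{J,c}=0$ and $\sigma_{d-c}(C_J)=0$. If $|K|=c$, then $F_{J,c}=\xi_K$, and $\sigma_{d-c}(C_J)=[X_K]=\xi_K(X)$ by (1). $\square$

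**Proof of the Theorem.** The ideal $IB$ is a nonzero proper ideal in a domain of dimension $n+1$, so $\dim B/IB\le n$. Apply the Proposition with $J=IB$ and $c=0$. By Lemma 1, $F_{IB,0}=\Phi$. Thus $\Phi$ is admissible, and by (2),
$$s(S,V)=\sigma_d(C_{IB})=\Phi(X)\quad\text{in }A_*S.\qquad\square$$

## 5. An example

Take $I=(x_1^2,x_1x_2)$, so that $B=k[x_1,x_2,y_1,y_2]/(x_2y_1-x_1y_2)$. Case 1 with $\mu=x_1$ splits $IB$ into $(x_1,x_2)$ and $(x_1)$. Case 1 with $\mu=y_1$ then splits $(x_1)$ into $(x_1,x_2)$ and $(x_1,y_1)$. In Case 2, each copy of the prime $(x_1,x_2)$ is cut by $y_1$ and $y_2$, and the prime $(x_1,y_1)$ is cut by $y_2$. The result is
$$s(S,V)=\frac{2\,[X_1\cap X_2]}{(1+2X_1)(1+X_1+X_2)}+\frac{[X_1]}{1+X_1+X_2}.$$
The first term is Aluffi's integral over the triangle with vertices $(0,0)$, $(2,0)$, $(1,1)$. The second is the integral over the vertical half-strip above the segment from $(0,0)$ to $(1,1)$. Up to boundaries, these two regions partition $N$.
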